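\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\p{\partial}
\def\eps{\varepsilon}
\def\les{\lesssim}
\renewcommand*{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\ee}{\mathbf e}
\newcommand{\xx}{\mathbf x}
\newcommand{\po}{\mathbb P_0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On Moffatt's magnetic relaxation equations near null-free equilibria}
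\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Moffatt's magnetic relaxation equations with Darcy's law on the two-dimensional torus. Every smooth equilibrium without zeros is shown to have an $L^\infty$ neighborhood in which all $H^m$ data, $m\geq3$, generate global solutions that converge in $H^m$ to an explicit equilibrium. No derivative of the perturbation has to be small, and no condition is placed on its averages or on the arithmetic of the mean field. This follows from a relaxation theorem for fields of large amplitude whose mean oscillation along their own field lines is small.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Steady Euler flows and magnetostatic equilibria solve the same equations. Arnold~\cite{Arnold} and Moffatt~\cite{Moffatt} proposed to use this coincidence to construct steady flows. One lets a magnetic field be carried by a velocity which removes energy but cannot reconnect field lines, and waits for the motion to stop. This procedure is known as {\em magnetic relaxation}, and it has been justified in only a few situations.

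We consider the magnetic relaxation equations (MRE) with Darcy's law,
\begin{subequations}\label{eq:MRE}
\begin{align}
\p_tB+u\cdot\nabla B&=B\cdot\nabla u\,,\label{eq:induction}\\
u&=B\cdot\nabla B+\nabla p\,,\label{eq:Darcy}\\
\div u=\div B&=0\,,
\end{align}
\end{subequations}
on $\TT^2=(\RR/2\pi\ZZ)^2$. Here $B$ is the magnetic field, $u$ is the velocity, and $p$ is the periodic pressure. The mean of $B$ is conserved, and
\begin{align}\label{eq:energy}
\frac12\frac d{dt}\norm B_{L^2}^2=-\norm u_{L^2}^2\,.
\end{align}
Brenier~\cite{Brenier} constructed global dissipative solutions. Beekie, Friedlander and Vicol~\cite[Theorem 2.2]{BFV} proved that a divergence free $B_0\in H^m$, $m>2$, generates a unique solution with
\begin{align}\label{eq:local}
B\in C([0,T];H^m)\,,\qquad u\in C([0,T];H^{m-1})\cap L^2(0,T;H^m)\,,
\end{align}
where $T>0$ depends only on an upper bound for $\norm{B_0}_{H^m}$. If $u$ is replaced by $(-\Delta)^\gamma u$ in \eqref{eq:Darcy}, solutions in dimension $d$ are global for $\gamma\geq d/2+1$~\cite{BFV,BKS,Tan}, but those results do not give the convergence of $B$.

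\subsection{Earlier work on relaxation}
The first relaxation theorem for \eqref{eq:MRE} is~\cite[Theorem 5.1]{BFV}, which builds on work of Elgindi~\cite{Elgindi}. It treats $B_0=e_1+b_0$, where $b_0$ is small in $H^m$ with $m\geq13$ and has zero average in $x_1$. The field converges in a lower Sobolev norm, while the $H^m$ norm is allowed to grow exponentially. Tan~\cite{Tan} identified the limit as a rearrangement of the datum.

Mohammadkhani and Nguyen~\cite{MN} extended this theorem to shears $V(x_2)e_1$, in a channel or on $\TT^2$, whose derivatives are small compared with $\inf|V|$. Their perturbations are small in $H^m$ with $m\geq8$, and the second component has zero average in $x_1$. Dai, Lai and Zhang proved stability of constant fields which satisfy a Diophantine condition; we know this result from the account in~\cite{FGZ}. For the related viscous non-resistive MHD system, Cai and Song~\cite{CS} treat general non-vanishing shears on $\TT^2$, with perturbations which are small in $H^5$ and have zero vertical mean.

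In each of these results the direction of the mean field is horizontal or Diophantine. Neither property survives a general perturbation.

\subsection{Main results}
Section~\ref{sec:main} contains the central result, Theorem~\ref{thm:main}. It gives global existence and relaxation for null-free fields whose field lines are graphs and whose mean oscillation {\em along the field lines} is small. The variation across field lines is unrestricted, and so is the direction of the mean field. The convergence holds in the norm of the initial datum.

In Section~\ref{sec:tangential} we prove scale-invariant estimates which use no regularity across field lines. In Section~\ref{sec:global} we extend them to all times. The reason this is possible is that at late times $B$ varies along its lines on a scale much larger than the torus. The pressure is then negligible, and each line obeys a scalar parabolic equation. Section~\ref{sec:convergence} treats the limit $t\to\infty$.

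In Section~\ref{sec:stability} we deduce that {\em every perturbation of a null-free shear which is small in $L^\infty$ relaxes} (Theorem~\ref{thm:stability}). For the state $e_1$ of~\cite{BFV}, this replaces smallness in $H^{13}$ by smallness in a scaling-critical norm, and it removes the condition on the averages. We show that $L^\infty$ cannot be replaced by $H^1$, or by $L^q$ with $q<\infty$. We also obtain relaxation under small magnetic tension or small current (Corollary~\ref{cor:criteria}). We do not treat boundaries, and we do not prove that {\em all} null-free fields relax; see Section~\ref{sec:open}.

Several of the tools are borrowed. The flux coordinates are the classical von Mises variables. Time-weighted norms for bounded data are used as in Koch and Lamm~\cite{KL}. Freezing the coefficients at the point of evaluation follows Chen, Hu and Nguyen~\cite{CHN}, and the elliptic bound in Lemma~\ref{lem:velocity} is a partial Schauder estimate in the sense of~\cite{DK,Dong}. The energy relative to a rearrangement was used for the porous media equation by Park~\cite{Park}.

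\section{2D relaxation of null-free magnetic fields}\label{sec:main}

For a $C^1$ field $B$ without zeros, define
\[
\osc(B)=\sup_{\mathcal C}\fint_{\mathcal C}\fint_{\mathcal C}|B(\xx)-B(\xx')|\,ds\,ds'\,,
\]
where $\mathcal C$ ranges over the arcs of field lines of $B$ of length at most $1$. Apart from this restriction on the length, $\osc(B)$ is invariant under the scaling $B(\xx,t)\mapsto B(\mu\xx,\mu^2t)$ of \eqref{eq:MRE}. We call a nonzero vector {\em rational} if it is parallel to an element of $\ZZ^2$, and {\em irrational} otherwise.

\begin{theorem}[\bf Global existence and relaxation]\label{thm:main}
For every $M\geq1$ there exist $\eps_0,C_0>0$ with the following property. Let $m\geq3$ be an integer, and let $B_0\in H^m(\TT^2)$ be divergence free with mean $\beta$. Assume that for some unit vector $\ee$
\begin{align}\label{eq:hyp}
B_0\cdot\ee\geq M^{-1}\,,\qquad |B_0|\leq M\,,\qquad \osc(B_0)\leq\eps_0\,.
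\end{align}
Then the solution of \eqref{eq:MRE} is global, and for all $t>0$
\begin{align}\label{eq:bounds}
B\cdot\ee\geq C_0^{-1}\,,\qquad|B|\leq C_0\,,\qquad
\norm{u(t)}_{L^\infty}+\norm{(B\cdot\nabla B)(t)}_{L^\infty}\leq C_0t^{-1/2}\,.
\end{align}
Moreover $u\in L^2(0,\infty;H^m)$, and $B(t)$ converges in $H^m$ to an equilibrium $B_\infty$ as $t\to\infty$.
\begin{enumerate}
\item[(i)] If $\beta$ is irrational, then $B_\infty=\beta$.
\item[(ii)] If $\beta$ is rational, then $B_\infty$ is the shear parallel to $\beta$ obtained by straightening each field line of $B_0$ to its mean position, as in \eqref{eq:limit}. If $\ell_0$ is the length of the closed lines of $B_\infty$, then
\begin{align}\label{eq:rate}
\norm{B(t)-B_\infty}_{L^2}=O(e^{-\lambda t})\qquad\text{for every }\lambda<(2\pi/\ell_0)^2\min|B_\infty|^2\,.
\end{align}
\end{enumerate}
\end{theorem}

The constant $\eps_0$ depends neither on $m$, nor on $\norm{B_0}_{H^m}$, nor on the direction of $\beta$. For $C^\infty$ data, interpolation gives \eqref{eq:rate} in every Sobolev norm.

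\subsection{The evolution equations in flux coordinates}
Rotate the plane so that $\ee=e_1$, and let $\Gamma$ be the rotated lattice of periods. Write $B=(\p_2\psi,-\p_1\psi)$, where $\psi$ is transported by $u$ and $\psi-\beta_1x_2+\beta_2x_1$ is periodic. While $B_1>0$, the field lines are graphs $x_2=h(x,y,t)$, where $x=x_1$ and $y=\psi$. We set
\[
\Phi(x,y,t)=(x,h(x,y,t))\,,\qquad U=(w,r)=(h_x,h_y)=\Bigl(\frac{B_2}{B_1},\frac1{B_1}\Bigr)\circ\Phi\,.
\]
The mean of $U$ is $\bar U=(\bar w,\bar r)=(\beta_2/\beta_1,1/\beta_1)$. The function $h^\circ=h-\bar U\cdot(x,y)$ is periodic for the time-independent lattice
\[
\Gamma'=\{(\gamma_1,\beta_1\gamma_2-\beta_2\gamma_1):\gamma\in\Gamma\}\,.
\]
Since $u$ has zero mean, $u=(-\p_2\chi,\p_1\chi)$ with $\chi$ periodic. From now on $\chi$ and $p$ stand for $\chi\circ\Phi$ and $p\circ\Phi$. Derivatives and norms of these functions and of $U$ are taken in $(x,y)\in\RR^2/\Gamma'$. Finally, let
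\[
G=\nabla\chi\,,\qquad
A(U)=\begin{pmatrix}r&-w\\-w&(1+w^2)/r\end{pmatrix},\qquad Q(U)=r^{-2}A(U)\,,\qquad\rho=\frac r{1+w^2}\,.
\]
The matrix $A$ is positive definite, and $Q$ is the Hessian of $F(U)=(1+w^2)/(2r)$.

\begin{lemma}[\bf The $U$ evolution]\label{lem:evolution}
We have $h_t=\chi_x$ and $AG-QU_x=(p_y,-p_x)$. In particular,
\begin{align}\label{eq:system}
U_t=G_x\,,\qquad\div(AG-QU_x)=0\,,
\end{align}
and
\begin{align}\label{eq:E}
\chi_y=r^{-2}r_x+E\,,\qquad E=\rho\,(w\chi_x-wr^{-2}w_x-p_x)\,.
\end{align}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:evolution}]
In the new variables $B=(1,w)/r$ and $B\cdot\nabla=r^{-1}\p_x$. Also $\chi_x=u_2-wu_1$ and $\chi_y=-ru_1$. Differentiating $\psi(x,h,t)=y$ in time gives $h_t=u_2-wu_1$.

Take the scalar product of \eqref{eq:Darcy} with $\Phi_y=(0,r)$ and with $\Phi_x=(1,w)$. This gives
\[
(AG)_1=(QU_x)_1+p_y\,,\qquad -(AG)_2=-(QU_x)_2+p_x\,.
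\]
Solving the second identity for $\chi_y$ yields \eqref{eq:E}.
\end{proof}

\begin{remark}[\bf Notation]
Let $\KK_\mu=\{|w|\leq\mu,\ \mu^{-1}\leq r\leq\mu\}$. These sets are convex, and $U_0$ takes values in $\KK_{M^2}$. Let $T_*$ be the supremum of the times up to which the solution \eqref{eq:local} exists, $B_1>0$, and $U\in\KK:=\KK_{3M^2}$. We work on $[0,T_*)$, where $\Phi$ is uniformly bi-Lipschitz. Unless stated otherwise, the constants $c$, $C$ and those in $\les$ depend only on $M$. We set
\[
[f]=\sup_{x\neq x',\,y}\frac{|f(x,y)-f(x',y)|}{|x-x'|^{1/2}}\,,\qquad\Lambda(t)=[U_x(t)]^{2/3}\,.
\]
We denote by $\Delta_j$, $j\in\ZZ$, the Littlewood--Paley projections in $x$ alone, with symbols $\varphi(2^{-j}\xi)$ supported in $2^{j-1}\leq|\xi|\leq2^{j+1}$. For bounded $f$,
\begin{align}\label{eq:LP}
[f]\les\sup_j2^{j/2}\norm{\Delta_jf}_{L^\infty}\,,\qquad[f_x]\les\sup_j2^{3j/2}\norm{\Delta_jf}_{L^\infty}\,.
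\end{align}
Lastly, $\theta_\sigma*$ is convolution in $x$ with a nonnegative mollifier at scale $\sigma$.
\end{remark}

We use the standard fact that inversion of $H^{m+1}$ diffeomorphisms of a two-dimensional torus is continuous, as is their action by composition on $H^k$ for $k\leq m+1$~\cite{IKT}. These operations preserve bounded sets when the Jacobians are bounded below. In the physical variables $\Delta p=2\det\nabla B\in C_tH^{m-1}$. Thus \eqref{eq:local} and \eqref{eq:Darcy} give $B\cdot\nabla B\in L^2_tH^m$, and on compact subintervals of $[0,T_*)$
\begin{align}\label{eq:regularity}
U\in C_tH^m\,,\qquad U_x,\,G\in C_tH^{m-1}\cap L^2_tH^m\,.
\end{align}
In particular, $[U]$ and $\Lambda$ are continuous in time.

\section{Estimates along the field lines}\label{sec:tangential}

\subsection{Properties of the linear operator}
We freeze the coefficients of \eqref{eq:system} in $x$ and $t$, but not in $y$. Let $\mathcal A$ be the space of sums $f=\sum_\xi e^{i\xi x}f_\xi(y)$ with $\sum_\xi\norm{f_\xi}_{L^\infty}<\infty$. It contains the periodic $H^2$ functions, and it is preserved by multiplication by bounded functions of $y$. Put
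\[
\langle f\rangle_{j,x_0}=\int_\RR\frac{2^j\norm{f(x,\cdot)}_{L^\infty}}{1+4^j|x-x_0|^2}\,dx\,.
\]

\begin{lemma}[\bf Linear estimates]\label{lem:linear}
Let $U^0\colon\RR\to\KK$ be a continuous function of $y$, and let $A_0=A(U^0)$, $Q_0=Q(U^0)$. Let $j\in\ZZ$ and $x_0\in\RR$.
\begin{enumerate}
\item[(i)] If $\div(A_0G)=\div f$ at some time, with $f\in\mathcal A$, then
\[
\norm{\Delta_jG(x_0,\cdot)}_{L^\infty}\les\langle f-f(x_0,\cdot)\rangle_{j,x_0}\,.
\]
\item[(ii)] If $\div(A_0G)=\div(Q_0U_x+f)$ on $[0,t]$, with $f\in C([0,t];\mathcal A)$, then
\[
\norm{\Delta_jU(x_0,\cdot,t)}_{L^\infty}\les e^{-c4^jt}\norm{\Delta_jU(0)}_{L^\infty}+\int_0^t2^je^{-c4^j(t-s)}\langle f(s)\rangle_{j,x_0}\,ds\,.
\]
\end{enumerate}
The constants are independent of the modulus of continuity of $U^0$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:linear}]
We use only that $U$ and $G$ are gradients in $\mathcal A$ with $U_t=G_x$. By parabolic scaling we may therefore take $j=0$. In this proof $w,r,\rho$ refer to $U^0$, and $a=r^{-2}$. We consider a mode with $1/4\leq|\xi|\leq4$.

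In case (i), $G_\xi=(i\xi\zeta,\zeta')$ and $A_0G_\xi-f_\xi=(-q',i\xi q)$ for some $\zeta,q\in W^{1,\infty}(\RR)$. Writing $f_\xi=(f_1,f_2)$ and solving for $\zeta'$ and $q'$, we find
\[
(\zeta\pm iq)'=\xi\rho\,(iw\pm1)(\zeta\pm iq)+\rho(1\pm iw)f_2\pm if_1\,.
\]
Since $\rho\geq c$, each of these two scalar equations has exactly one bounded solution. It is given by the kernel $\exp\bigl(\xi\int_{y'}^y\rho(iw\pm1)\bigr)$, restricted to the half-line in $y'$ on which it decays. Hence $G_\xi=R_\xi f_\xi$, where
\begin{align}\label{eq:kernel}
R_\xi f=(0,\rho f_2)+K_\xi f\,,\qquad|\p_\xi^nK_\xi(y,y')|\les e^{-c|y-y'|}\quad\text{for }n\leq2\,.
\end{align}
In particular, the symbol $\varphi(\xi)R_\xi$ is $C^2$ with values in the bounded operators on $L^\infty_y$. Its inverse Fourier transform thus has norm $\les(1+x^2)^{-1}$. The series in $\mathcal A$ converge absolutely, so $\Delta_0G$ is the convolution of this kernel with $f$. The convolution annihilates functions of $y$ alone, and (i) follows.

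For (ii), let $\Pi=R_\xi A_0$. This operator fixes the bounded fields of the form $(i\xi\zeta,\zeta')$. On $L^2(\RR;\mathbb C^2)$, with the scalar product defined by $A_0$, it is the orthogonal projection onto the fields of this form with $\zeta\in H^1$. Since $\Pi U_\xi=U_\xi$, we obtain
\begin{align}\label{eq:mode}
\p_tU_\xi=-\xi^2L_\xi U_\xi+i\xi R_\xi f_\xi\,,\qquad L_\xi=\Pi a\Pi+I-\Pi\,.
\end{align}
On $L^2$ the operator $L_\xi$ is self-adjoint and $L_\xi\geq c$. We claim that
\begin{align}\label{eq:semigroup}
\norm{e^{-\tau L_\xi}}_{L^\infty\to L^\infty}\les e^{-c\tau}\,.
\end{align}

By \eqref{eq:kernel}, $L_\xi=L^{\rm loc}+\tilde K_\xi$, where $\tilde K_\xi$ obeys the same kernel bounds as $K_\xi$ and
\[
L^{\rm loc}=aP+I-P\,,\qquad Pv=(0,\rho(A_0v)_2)\,.
\]
The matrix $P(y)$ is a projection, so $|e^{-\tau L^{\rm loc}}|\les e^{-c\tau}$ pointwise. Let $\phi=e^{-\delta|y-y_0|}$. By Schur's test, $\phi L_\xi\phi^{-1}-L_\xi$ has norm $O(\delta)$ on $L^2$. Fixing $\delta$ small, we deduce
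\[
|(\tilde K_\xi e^{-\tau L_\xi}v)(y_0)|\les\norm{\phi e^{-\tau L_\xi}v}_{L^2}\les e^{-c\tau}\norm{\phi v}_{L^2}\les e^{-c\tau}\norm v_{L^\infty}\,,
\]
uniformly in $y_0$. Duhamel's formula with respect to $L^{\rm loc}$ now gives \eqref{eq:semigroup}.

By \eqref{eq:semigroup} and Duhamel's formula again, the first two $\xi$ derivatives of $e^{-\tau\xi^2L_\xi}$ also have norm $\les e^{-c\tau}$ on $L^\infty$, with a smaller $c$. Choose a cutoff $\tilde\varphi$ supported in $1/4\leq|\xi|\leq4$ with $\tilde\varphi\varphi=\varphi$. The symbols $\tilde\varphi e^{-\tau\xi^2L_\xi}$ and $i\xi\varphi e^{-\tau\xi^2L_\xi}R_\xi$ then have kernels of norm $\les e^{-c\tau}(1+x^2)^{-1}$. Solving \eqref{eq:mode} and summing over the modes proves (ii).
\end{proof}

\subsection{Estimates for the velocity and the pressure}

\begin{lemma}[\bf Control by $\Lambda$]\label{lem:velocity}
At every time in $[0,T_*)$,
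\begin{align}
\norm{U_x}_{L^\infty}+\norm G_{L^\infty}&\les\Lambda\,,& [G]&\les[U_x]+\Lambda[U]\,,\label{eq:G}\\
\norm{w_x}_{L^\infty}+\norm{\chi_x}_{L^\infty}+\norm E_{L^\infty}&\les\Lambda^{3/2}\,,&\norm{w-\bar w}_{L^\infty}&\les\Lambda^{1/2}\,.\label{eq:gain}
\end{align}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:velocity}]
Since $U$ is bounded, interpolation on each line gives $\norm{U_x}_{L^\infty}\les\Lambda$ and $[U]\les\Lambda^{1/2}$. For each $x_0$, apply Lemma~\ref{lem:linear}(i) with $U^0=U(x_0,\cdot)$ and $f=QU_x-(A-A_0)G$. Using \eqref{eq:LP}, and then Lemma~\ref{lem:evolution} for the pressure, we get
\begin{align}\label{eq:Schauder}
[G]+[\nabla p]\les[U_x]+[U]\bigl(\Lambda+\norm G_{L^\infty}\bigr)\,.
\end{align}

Next, for $q\in C^1(\RR^2)$ and $\sigma=|y-y'|$ we have
\[
\int_x^{x+\sigma}\bigl(q_x(x',y)-q_x(x',y')\bigr)dx'=\int_{y'}^y\bigl(q_y(x+\sigma,y'')-q_y(x,y'')\bigr)dy''\,.
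\]
It follows that $q_x$ is H\"older continuous in {\em both} variables:
\begin{align}\label{eq:transversal}
\norm{q_x}_{\dot C^{1/2}(\RR^2)}\les[\nabla q]\,.
\end{align}
In the physical variables, $\chi$ and $p$ are second order Riesz transforms of $B\otimes B$, so their BMO norms are $\les1$. This bound is preserved by the bi-Lipschitz map $\Phi$. Mollifying in both variables at an arbitrary scale $\sigma$ and using \eqref{eq:transversal}, we find
\[
\norm{\chi_x}_{L^\infty}+\norm{p_x}_{L^\infty}\les\sigma^{-1}+\sigma^{1/2}\bigl([G]+[\nabla p]\bigr)\,.
\]
Together with \eqref{eq:E} and \eqref{eq:Schauder}, this yields
\[
\norm G_{L^\infty}\les\Lambda+\sigma^{-1}+\sigma^{1/2}\Lambda^{1/2}\bigl(\Lambda+\norm G_{L^\infty}\bigr)\,.
\]
Take $\sigma=c/\Lambda$ with $c$ small, or let $\sigma\to\infty$ if $\Lambda=0$. This proves \eqref{eq:G}, and also $[G]+[\nabla p]\les\Lambda^{3/2}$.

Finally, if $q$ is periodic then $q_x$ has zero mean. The diameter of $\RR^2/\Gamma'$ is $\les1$, so \eqref{eq:transversal} gives $\norm{q_x}_{L^\infty}\les[\nabla q]$. Apply this to $q=\chi,p,w,h^\circ$, noting that $\nabla w=U_x$. This proves \eqref{eq:gain}.
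\end{proof}

\subsection{The scale-invariant estimate}

\begin{prop}[\bf Smoothing along field lines]\label{prop:smoothing}
There exists $\eta_0=\eta_0(M)>0$ with the following property. Let $t_0\in[0,T_*)$, $\ell\in(0,\infty]$ and $\eta\leq\eta_0$, and assume that
\begin{align}\label{eq:Besov}
\norm{\Delta_jU(t_0)}_{L^\infty}\leq\eta\bigl(1+(2^j\ell)^{-1/2}\bigr)\qquad\text{for all }j\in\ZZ\,.
\end{align}
Then for $0<t\leq\ell^2$ with $t_0+t<T_*$,
\[
\Lambda(t_0+t)\leq t^{-1/2}\,,\qquad\norm{U(t_0+t)-\theta_{\sqrt t}*U(t_0)}_{L^\infty}\les\eta\,.
\]
\end{prop}
\begin{proof}[Proof of Proposition~\ref{prop:smoothing}]
We may take $t_0=0$. For $T\leq\ell^2$ with $T<T_*$, let
\[
\XX=\XX(T)=\sup_{0<t\leq T}\bigl(t^{1/4}[U(t)]+t^{3/4}[U_x(t)]\bigr)\,.
\]
This function is continuous and tends to $0$ as $T\to0$. Suppose that $\XX\leq1$. By \eqref{eq:G},
\[
\norm{U_x(s)}_{L^\infty}+\norm{G(s)}_{L^\infty}\les\XX^{2/3}s^{-1/2}\,,\qquad[G(s)]\les\XX s^{-3/4}\,.
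\]
Since $U_t=G_x$, for $0\leq s<t\leq T$ we have
\[
\norm{\theta_\sigma*(U(t)-U(s))}_{L^\infty}\les\XX\sigma^{-1/2}\int_s^t\tau^{-3/4}d\tau\,.
\]
We also have $\norm{U-\theta_\sigma*U}_{L^\infty}\les\sigma^{1/2}[U]$. Choosing $\sigma=\sqrt{t-s}$, we obtain
\begin{align}\label{eq:time}
\norm{U(t)-\theta_{\sqrt t}*U(0)}_{L^\infty}\les\XX\,,\qquad\norm{U(t)-U(s)}_{L^\infty}\les\XX s^{-1/4}(t-s)^{1/4}\,.
\end{align}

Fix $x_0$ and $t$. We apply Lemma~\ref{lem:linear}(ii) with
\[
U^0=U(x_0,\cdot,t)\,,\qquad f=(Q-Q_0)U_x-(A-A_0)G\,.
\]
The preceding bounds give
\[
|f(x,y,s)|\les\XX^{5/3}s^{-3/4}\bigl(|x-x_0|^{1/2}+(t-s)^{1/4}\bigr)\,.
\]
Put $z=2^j\sqrt t$. Taking the supremum over $x_0$ and decreasing $c$, we arrive at
\begin{align*}
\norm{\Delta_jU(t)}_{L^\infty}&\les\eta e^{-cz^2}(1+z^{-1/2})+\XX^{5/3}\int_0^t2^{j/2}e^{-c4^j(t-s)}s^{-3/4}ds\\
&\les\eta e^{-cz^2}(1+z^{-1/2})+\XX^{5/3}\min(z^{1/2},z^{-3/2})\,.
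\end{align*}
Multiply by $z^{1/2}+z^{3/2}$ and use \eqref{eq:LP}. This gives $\XX\les\eta+\XX^{5/3}$. For $\eta_0$ small, a continuity argument shows that $\XX\leq C\eta\leq1$ for all admissible $T$. With \eqref{eq:time}, this completes the proof.
\end{proof}

To verify \eqref{eq:Besov} we use the quantity
\[
\omega_\ell(U)=\sup_{y,\ |I|\leq\ell}\ \fint_I\fint_I|U(x,y)-U(x',y)|\,dx\,dx'\,,
\]
where $I$ is an interval. Comparing averages along a chain of overlapping intervals gives $\omega_{N\ell}\les N\omega_\ell$ for $N\geq1$. The kernel of $\Delta_j$ has zero mean and decays rapidly, so $\norm{\Delta_jU}_{L^\infty}\les\min(1,\omega_{2^{-j}}(U))$. Therefore
\begin{align}\label{eq:osc:Besov}
\norm{\Delta_jU}_{L^\infty}\les\omega_\ell(U)^{1/2}\bigl(1+(2^j\ell)^{-1/2}\bigr)\,.
\end{align}
The variable $x$ is comparable to arclength, and $B\mapsto U$ is bi-Lipschitz. Hence
\begin{align}\label{eq:osc:equiv}
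\osc(B_0)\les\omega_1(U_0)\les\osc(B_0)\,.
\end{align}

\section{Global existence}\label{sec:global}

\subsection{Closing the bootstrap for $\Lambda$}
We use the De Giorgi--Nash estimate in the following form~\cite[Chapter III, Theorem 10.1]{LSU}. Let $v$ be a weak solution of $v_t=\p_x(av_x+f)$ in $(-2,2)\times(1/2,1]$, with $C^{-1}\leq a\leq C$ and $|v|+|f|\leq C$. Then $\norm{v(\cdot,1)}_{C^\nu([-1,1])}\leq C'$, where $\nu\in(0,1)$ and $C'$ depend only on $C$.

We denote averages along field lines by $r^\sigma(x,y,t)=\fint_x^{x+\sigma}r(x',y,t)\,dx'$.

\begin{prop}[\bf Bounds for all times]\label{prop:global}
There exist $C_*$ and $\eps_0$, depending only on $M$, such that under \eqref{eq:hyp} we have for all $t\in(0,T_*)$
\begin{align}\label{eq:Lambda}
\Lambda(t)\leq C_*t^{-1/2}\,,\qquad U(t)\in\KK_{2M^2}\,,
\end{align}
and, with $\sigma=t^{3/8}$,
\begin{align}\label{eq:r}
\inf r_0^\sigma-Ct^{-1/8}\leq r(x,y,t)\leq\sup r_0^\sigma+Ct^{-1/8}\,.
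\end{align}
\end{prop}
\begin{proof}[Proof of Proposition~\ref{prop:global}]
We choose $C_*\geq2$, then a large time $T_0$, and then $\eps_0$. By \eqref{eq:osc:Besov} and \eqref{eq:osc:equiv}, Proposition~\ref{prop:smoothing} applies with $t_0=0$, $\ell^2=2T_0$ and $\eta\les(\eps_0\sqrt{T_0})^{1/2}$. For $\eps_0$ small it gives $\Lambda\leq t^{-1/2}$ for $t\leq2T_0$. As $\theta_{\sqrt t}*U_0\in\KK_{M^2}$, it also gives $U\in\KK_{2M^2}$ at these times.

Suppose that $\Lambda\leq C_*t^{-1/2}$ on $(0,T]$, where $2T_0\leq T<T_*$. By \eqref{eq:system}, \eqref{eq:E} and \eqref{eq:gain}, on each line we have
\begin{align}\label{eq:scalar}
r_t=\p_x(r^{-2}r_x+E)\,,\qquad\norm{E(t)}_{L^\infty}+\norm{w_x(t)}_{L^\infty}\les C_*^{3/2}t^{-3/4}\,.
\end{align}
The exponent $3/4$ is better than the scale-invariant exponent $1/2$. So if $T_0$ is large in terms of $C_*$ and $s\in[T_0,T]$, then $\sqrt s\,(|E|+|w_x|)\leq1$ during the time interval $[s/2,s]$. Rescale $x$ by $\sqrt s$ and $t$ by $s$. The De Giorgi--Nash estimate for $r$ and the bound on $w_x$ give
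\[
\omega_{\kappa\sqrt s}(U(s))\les\kappa^\nu\qquad\text{for }0<\kappa\leq1\,,
\]
with constants {\em independent of} $C_*$.

By \eqref{eq:osc:Besov}, we may fix $\kappa=\kappa(M)$ so that Proposition~\ref{prop:smoothing} applies with $t_0=s$ and $\ell=\kappa\sqrt s$. Given $t\in[2T_0,T]$, take $s=t/(1+\kappa^2)$. Then
\[
\Lambda(t)\leq(\kappa^2s)^{-1/2}\leq\sqrt2\,\kappa^{-1}t^{-1/2}\,.
\]
With $C_*=2/\kappa$ this improves the assumed bound. By continuity, the first part of \eqref{eq:Lambda} holds on $(0,T_*)$, and hence so does \eqref{eq:scalar}.

For fixed $\sigma$, averaging \eqref{eq:scalar} gives
\[
r^\sigma_t=\p_x\Bigl(\frac{r^\sigma_x}{r(x)\,r(x+\sigma)}\Bigr)+\frac{E(x+\sigma)-E(x)}\sigma\,.
\]
By the maximum principle on $\RR^2/\Gamma'$, the values of $r^\sigma(t)$ lie within $2\sigma^{-1}\int_0^t\norm E_{L^\infty}\les\sigma^{-1}t^{1/4}$ of the interval $[\inf r_0^\sigma,\sup r_0^\sigma]$. Also $|r-r^\sigma|\leq\sigma\norm{r_x}_{L^\infty}\les\sigma t^{-1/2}$. The choice $\sigma=t^{3/8}$ gives \eqref{eq:r}.

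Lastly, $M^{-1}\leq r_0^\sigma\leq M$ and $|\bar w|\leq M^2$, while $|w-\bar w|\les t^{-1/4}$ by \eqref{eq:gain}. Thus $U\in\KK_{2M^2}$ for $t\geq T_0$, if $T_0$ is large enough.
\end{proof}

\subsection{Sobolev estimates}
For $0\leq k\leq m$, let
\[
\EE_k=\sum_{|\alpha|=k}\int Q\,\p^\alpha U\cdot\p^\alpha U\,,\qquad D_k=\norm{U_x}_{\dot H^k}^2+\norm G_{\dot H^k}^2\,,\qquad g=\norm{U_x}_{L^\infty}+\norm G_{L^\infty}\,.
\]
Thus $\EE_k$ is comparable to $\norm U_{\dot H^k}^2$. A direct computation shows that $\int F(U)=\frac12\norm B_{L^2}^2$ and $\int AG\cdot G=\norm u_{L^2}^2$. Test the elliptic equation in \eqref{eq:system} with $w$, whose gradient is $U_x$. Since $A=r^2Q$, the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:coercive}
\int QU_x\cdot U_x\leq(\max r)^2\int AG\cdot G\,.
\end{align}
By \eqref{eq:energy} and Agmon's inequality, it follows that
\begin{align}\label{eq:D0}
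D_0\les\norm u_{L^2}^2\,,\qquad\int_0^{T_*}D_0\,dt\les\norm{B_0-\beta}_{L^2}^2\,,\qquad g^2\les D_0^{1/2}D_2^{1/2}\,.
\end{align}

\begin{lemma}[\bf Higher order energy]\label{lem:Sobolev}
For $1\leq k\leq m$ we have $\frac d{dt}\EE_k+c_kD_k\leq C_kg^2\EE_k$, where $c_k,C_k>0$ depend only on $k$ and $M$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:Sobolev}]
In this proof constants may depend on $k$. Let $\Psi$ be smooth near $\KK$. For $1\leq n\leq k$, the Gagliardo--Nirenberg and Moser inequalities give
\[
\norm{\nabla^n\Psi(U)}_{L^{2k/n}}\norm{\nabla^{k-n}v}_{L^{2k/(k-n)}}\les\bigl(\norm U_{\dot H^k}\norm v_{L^\infty}\bigr)^{n/k}\norm v_{\dot H^k}^{1-n/k}\,.
\]
By Young's inequality, for $|\alpha|=k$ and any $\delta>0$,
\begin{align}\label{eq:commutator}
\norm{\p^\alpha(\Psi(U)v)-\Psi(U)\p^\alpha v}_{L^2}\leq\delta\norm v_{\dot H^k}+C_\delta\norm U_{\dot H^k}\norm v_{L^\infty}\,.
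\end{align}
Write $U^\alpha=\p^\alpha U$ and $G^\alpha=\p^\alpha G$. Then
\[
\div(AG^\alpha-QU_x^\alpha)=\div f^\alpha\,,\qquad\norm{f^\alpha}_{L^2}\leq\delta D_k^{1/2}+C_\delta g\EE_k^{1/2}\,.
\]
Testing with $\p^\alpha w$ gives $\norm{U_x^\alpha}_{L^2}\les\norm{G^\alpha}_{L^2}+\norm{f^\alpha}_{L^2}$. Testing with $\p^\alpha\chi$ and fixing $\delta$ small, we then obtain
\[
\sum_{|\alpha|=k}\int QU^\alpha_x\cdot G^\alpha\geq cD_k-Cg^2\EE_k\,.
\]
On the other hand, since $U_t=G_x$,
\begin{align*}
\frac12\frac d{dt}\int QU^\alpha\cdot U^\alpha&=\int QU^\alpha\cdot G^\alpha_x+\frac12\int(Q'(U)G_x)U^\alpha\cdot U^\alpha\\
&\leq-\int QU^\alpha_x\cdot G^\alpha+Cg\EE_k^{1/2}D_k^{1/2}+Cg^2\EE_k\,.
\end{align*}
Here both terms were integrated by parts in $x$, which is justified by \eqref{eq:regularity} and mollification. Summing over $\alpha$ and using Young's inequality proves the lemma.
\end{proof}

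By \eqref{eq:G} and \eqref{eq:Lambda} we have $g\les t^{-1/2}$, and $g$ is bounded near $t=0$ by \eqref{eq:regularity}. Lemma~\ref{lem:Sobolev} therefore gives
\begin{align}\label{eq:polynomial}
\EE_k(t)+\int_0^tD_k\,ds\leq C(B_0)(1+t)^N\qquad\text{for }1\leq k\leq m\,,
\end{align}
with $N=N(m,M)$. If $T_*$ were finite, $\norm B_{H^m}$ would be bounded on $[0,T_*)$, with $U\in\KK_{2M^2}$. The local theory would then extend the solution past $T_*$ with $U\in\KK$, a contradiction. Hence $T_*=\infty$. Since $|u|\les|G|$ and $|B\cdot\nabla B|\les|U_x|$, we also obtain \eqref{eq:bounds}.

\section{Convergence as $t\to\infty$}\label{sec:convergence}

Let $\po$ be the orthogonal projection in $L^2(\RR^2/\Gamma')$ onto the functions independent of $x$. If $\beta$ is rational, $\po$ is the average over the period $\ell_1=\ell_0\beta_1/|\beta|$ in $x$. If $\beta$ is irrational, $\po$ is the mean over the torus. Since $h_t=\chi_x$, the function $\po h^\circ$ is conserved. Define
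\begin{align}\label{eq:limit}
h_\infty=\bar U\cdot(x,y)+\po h^\circ_0\,,\qquad U_\infty=\nabla h_\infty=\po U_0\,,\qquad B_\infty(x,h_\infty(x,y))=\frac{(1,\bar w)}{\po r_0(y)}\,.
\end{align}
Then $B_\infty$ is a shear parallel to $\beta$, and it equals $\beta$ in the irrational case. Set $W=U-U_\infty$, so that $\po W=0$. The main step is to prove that
\begin{align}\label{eq:goal}
\int_0^\infty g^2\,dt<\infty\,.
\end{align}

\subsection{Rational mean field}
Let $\EE=\int F(U)-F(U_\infty)$. We have $\int F'(U_\infty)\cdot W=0$, and $F$ is uniformly convex on $\KK$. Hence $\EE$ is comparable to $\norm W_{L^2}^2$. By Poincar\'e's inequality in $x$ and \eqref{eq:coercive},
\[
\EE\les\ell_1^2\norm{U_x}_{L^2}^2\les\ell_1^2\int AG\cdot G=-\ell_1^2\frac{d\EE}{dt}\,.
\]
Thus $\EE$ and $\int_t^\infty D_0$ decay exponentially. By \eqref{eq:D0},
\[
\int_n^{n+1}g^2\les\Bigl(\int_n^{n+1}D_0\Bigr)^{1/2}\Bigl(\int_n^{n+1}D_2\Bigr)^{1/2}\,.
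\]
In view of \eqref{eq:polynomial}, the right side is summable in $n$. This proves \eqref{eq:goal}.

\subsection{Irrational mean field}
Here no rate of decay is available. Every nonzero frequency of $\RR^2/\Gamma'$ has a nonzero $x$ component, and the Fourier series of $r_0$ converges absolutely. Hence $r_0^\sigma\to\bar r$ uniformly as $\sigma\to\infty$. By \eqref{eq:r} and \eqref{eq:gain}, we conclude that $\norm{W(t)}_{L^\infty}\to0$. Interpolation, \eqref{eq:E} and \eqref{eq:gain} then give
\[
g\les\norm W_{L^\infty}^{1/3}\Lambda+\Lambda^{3/2}=o(t^{-1/2})\,.
\]
Let $\bar a=\bar r^{-2}$ and $\NN=G-\bar aU_x$. The field $\NN$ is the gradient of a periodic function, and
\[
W_t-\bar aW_{xx}=\NN_x\,,\qquad\div(A\NN)=\div\bigl((r^{-2}-\bar a)AW_x\bigr)\,.
\]
In the rest of this subsection, $\norm\cdot$ is the $\dot H^2$ norm. Differentiate the elliptic equation twice, test with the corresponding derivative of the potential of $\NN$, and use \eqref{eq:commutator}. Since $r^{-2}-\bar a\to0$ uniformly and $g=o(t^{-1/2})$, for every $\delta>0$ there is a time $t_0$ such that
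\begin{align}\label{eq:N}
\norm\NN\leq\delta\bigl(\norm{W_x}+t^{-1/2}\norm W\bigr)\qquad\text{for }t\geq t_0\,.
\end{align}

Measure time by $\tau=t-t_0$. For finite $T$, define
\[
Y=\sup_{\tau\leq T}\Bigl(\norm{W(\tau)}^2+\int_{\tau/2}^\tau\norm{W_x}^2\Bigr)\,,\qquad Z=\sup_{\tau\leq T}\int_{\tau/2}^\tau\norm\NN^2\,.
\]
By \eqref{eq:N}, $Z\les\delta^2Y$. A dyadic decomposition gives $\int_0^{\tau/2}\norm\NN\les(\tau Z)^{1/2}$.

Now split Duhamel's formula for $W(\tau)$ at time $\tau/2$. On the first part we use that $\p_xe^{\bar a(\tau-s)\p_x^2}$ has norm $\les\tau^{-1/2}$. On the second part we use the energy inequality for the heat equation. The result is
\[
\norm{W(\tau)}\les\norm{W|_{\tau=0}}+Z^{1/2}\,.
\]
The energy inequality also gives $\int_{\tau/2}^\tau\norm{W_x}^2\les\norm{W(\tau/2)}^2+Z$. Hence $Y\les\norm{W|_{\tau=0}}^2+\delta^2Y$. Fixing $\delta$ small and letting $T\to\infty$, we find that $\EE_2$ is bounded on $[0,\infty)$.

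Lemma~\ref{lem:Sobolev} and \eqref{eq:D0} imply
\begin{align}\label{eq:E2}
\frac d{dt}\EE_2+cD_2\les D_0\,\EE_2^2\,.
\end{align}
Since $D_0$ is integrable in time, so is $D_2$. Now \eqref{eq:goal} follows from \eqref{eq:D0}.

\subsection{End of the proof of Theorem~\ref{thm:main}}
By \eqref{eq:goal} and Lemma~\ref{lem:Sobolev}, $U$ is bounded in $H^m$ and $U_x,G\in L^2(0,\infty;H^m)$. Hence $u\in L^2(0,\infty;H^m)$. Write $W_t-W_{xx}=\p_x(G-U_x)$. For $t\geq t_1$, the energy inequality gives
\[
\norm{W(t)}_{H^m}\leq\norm{e^{(t-t_1)\p_x^2}W(t_1)}_{H^m}+\norm{G-U_x}_{L^2(t_1,\infty;H^m)}\,.
\]
The first term on the right tends to $0$ as $t\to\infty$, by dominated convergence and $\po W=0$. The second tends to $0$ as $t_1\to\infty$. Thus $W\to0$ in $H^m$. As $h-h_\infty$ has zero mean, it tends to $0$ in $H^{m+1}$. By continuity of inversion and composition, $B(t)\to B_\infty$ in $H^m$.

It remains to prove \eqref{eq:rate}. Since $U\to U_\infty$ uniformly and $Q(U_\infty)$ is independent of $x$, Poincar\'e's inequality gives
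\[
\int QU_x\cdot U_x\geq(1-o(1))\Bigl(\frac{2\pi}{\ell_1}\Bigr)^2\int Q(U_\infty)W\cdot W\geq(2-o(1))\Bigl(\frac{2\pi}{\ell_1}\Bigr)^2\EE\,.
\]
Moreover, $(\ell_1\max r)^{-1}\to\ell_0^{-1}\min|B_\infty|$. By \eqref{eq:coercive}, for every $\lambda$ as in \eqref{eq:rate} we have $\frac d{dt}\EE\leq-2\lambda\EE$ at large times. Finally, $B_\infty$ is Lipschitz, so $\norm{B-B_\infty}_{L^2}$ is bounded by a multiple of $\norm W_{L^2}+\norm{h-h_\infty}_{L^2}\les\EE^{1/2}$. \qed

\section{Stability of null-free equilibria}\label{sec:stability}

By a theorem of Hamel and Nadirashvili~\cite{HN}, a bounded $C^2$ steady Euler flow on $\RR^2$ whose speed is bounded away from zero is a shear. The next result therefore covers every $C^2$ equilibrium on $\TT^2$ without zeros.

\begin{theorem}[\bf Stability in $L^\infty$]\label{thm:stability}
Let $\bar B=V(\xx\cdot\ee^\perp)\,\ee$ be a shear on $\TT^2$, with $V$ positive and Lipschitz. There exist $\eps_1,C_1>0$, depending only on $\bar B$, with the following property. If $m\geq3$, the field $B_0\in H^m$ is divergence free, and
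\[
\eps:=\norm{B_0-\bar B}_{L^\infty}\leq\eps_1\,,
\]
then all the conclusions of Theorem~\ref{thm:main} hold. If in addition $\bar B$ is constant, or the mean of $B_0$ is parallel to $\ee$, then
\begin{align}\label{eq:Lyapunov}
\sup_{t\geq0}\norm{B(t)-\bar B}_{L^\infty}\leq C_1\eps\,.
\end{align}
For constant fields with $|\bar B|=1$, the constants $\eps_1$ and $C_1$ are absolute.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Here constants may depend on $\bar B$. Along an arc of a field line of $B_0$ of length at most $1$, the coordinate $\xx\cdot\ee^\perp$ changes by $O(\eps)$. Hence $\osc(B_0)\les\eps$, and Theorem~\ref{thm:main} applies.

If $V$ is constant, then $U_0=U^*+O(\eps)$ with $U^*=(0,1/V)$. Proposition~\ref{prop:smoothing}, with $\ell=\infty$ and $\eta\les\eps$, gives $U=U^*+O(\eps)$ at all times. This is \eqref{eq:Lyapunov}. When $V=1$ we may take $M=2$, so the constants are absolute.

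If $V$ is not constant, then $\ee$ is rational. If also $\beta$ is parallel to $\ee$, then $h$ is periodic in $x$, with average $h_\infty(y)$. Since $h_x=O(\eps)$ initially, $h_0=h_\infty+O(\eps)$. Thus $U_0=U^*+O(\eps)$ with $U^*(y)=(0,1/V(h_\infty(y)))$. As before, $U=U^*+O(\eps)$ at all times. In particular $h=h_\infty+O(\eps)$ at all times, and \eqref{eq:Lyapunov} follows.
\end{proof}

\begin{cor}[\bf Small tension or small current]\label{cor:criteria}
For every $M\geq1$ there exists $\eps_2>0$ such that the conclusions of Theorem~\ref{thm:main} hold, for some $\ee$, for every divergence free $B_0\in H^m$, $m\geq3$, which satisfies one of the following:
\begin{enumerate}
\item[(a)] $M^{-1}\leq|B_0|\leq M$ and $\norm{B_0\cdot\nabla B_0}_{L^\infty}\leq\eps_2$;
\item[(b)] $B_0\cdot\ee\geq M^{-1}$, $|B_0|\leq M$ and $\norm{\nabla B_0}_{L^2}\leq\eps_2$.
\end{enumerate}
\end{cor}
\begin{proof}[Proof of Corollary~\ref{cor:criteria}]
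In case (a), $\osc(B_0)\leq M\eps_2$, and the field lines have curvature at most $M^2\eps_2$. Suppose that $B_0(\xx)$ makes the angle $\pi/4$ with $B_0(0)$ at some $\xx\in[-\pi,\pi]^2$. The tangent lines at $0$ and $\xx$ then cross within distance $2\pi$ of both points. For $\eps_2$ small, the two field lines cross transversally as well, which is impossible. By continuity the angle is always less than $\pi/4$. So \eqref{eq:hyp} holds with $\ee=B_0(0)/|B_0(0)|$ and with $\sqrt2M$ in place of $M$.

In case (b), let $|I|\leq1$ and $S=I\times(y,y+|I|)$. The trace inequality gives
\[
\fint_I\Bigl|U_0(x,y)-\fint_SU_0\Bigr|\,dx\les\norm{\nabla U_0}_{L^2(S)}\les\norm{\nabla B_0}_{L^2}\,.
\]
We conclude by \eqref{eq:osc:equiv}.
\end{proof}

\begin{remark}[\bf Stability in $H^m$]
Let $\bar B\neq0$ be constant, and let $\norm{B_0-\bar B}_{H^m}$ be small. Then \eqref{eq:D0} and \eqref{eq:E2} give $\EE_2\leq2\EE_2(0)$ and $\int_0^\infty g^2\les1$. By Lemma~\ref{lem:Sobolev}, $\norm{B(t)-\bar B}_{H^m}\leq C_m\norm{B_0-\bar B}_{H^m}$ for all $t$. So the growth of the top norm allowed in~\cite[Theorem 5.1]{BFV} does not occur.
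\end{remark}

\begin{remark}[\bf The norm cannot be weakened to $H^1$ or $L^q$]
Let $\vartheta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Take the flux function
\[
\psi_0=x_2\,\vartheta\bigl(n^{-1}\log(1/|\xx|)\bigr)\qquad\text{on }[-\pi,\pi]^2\,.
\]
The corresponding smooth field $B_0$ equals $e_1$ for $|\xx|\geq e^{-n}$ and vanishes for $|\xx|\leq e^{-2n}$. In between it is uniformly bounded, with $|\nabla B_0|\les(n|\xx|)^{-1}$. Thus $B_0\to e_1$ as $n\to\infty$, in $H^1$ and in every $L^q$ with $q<\infty$. However, \eqref{eq:induction} transports the zeros of $B$. So \eqref{eq:bounds} fails, and $B(t)$ cannot converge uniformly to a null-free field.
\end{remark}

\begin{remark}[\bf Two explicit solutions]
If $V_t=\eps^2\p_2^2V$, then $B=(V(x_2,t),\eps)$ solves \eqref{eq:MRE} with $u=(\eps\p_2V,0)$, and $B$ converges to its mean. Hence for a nonconstant shear, \eqref{eq:Lyapunov} is false without the condition on the mean.

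For $k\in\ZZ^2\setminus\{0\}$, the field
\[
B=\beta+\eps e^{-(\beta\cdot k)^2t}\cos(k\cdot\xx)\,k^\perp/|k|
\]
is also a solution. It has $\norm u_{L^\infty}=\eps e^{-1}t^{-1/2}$ at $t=(\beta\cdot k)^{-2}$. For irrational $\beta$, these times can be arbitrarily small or large. So the power of $t$ in the uniform bound \eqref{eq:bounds} is optimal.
\end{remark}

\begin{remark}[\bf The velocity need not be integrable in time]
Let $\beta=\ee$ be a Liouville direction. In the rotated coordinates, this means that there are frequencies with $|k^{(n)}|$ strictly increasing to infinity and $0<|k_1^{(n)}|\leq|k^{(n)}|^{-n}$. The function
\[
h_0=y+\eps\sum_n|k_1^{(n)}|\cos\bigl(k^{(n)}\cdot(x,y)\bigr)
\]
defines a smooth field which tends to $\beta$ in $C^\infty$ as $\eps\to0$. For small $\eps$, the solution converges to $\beta$ in $C^\infty$. Suppose that $u\in L^1(0,\infty;L^\infty)$. Integrating $r_t=\p_x\chi_y$ in time gives $1-r_0=\p_x\Xi$, with $\Xi$ bounded and periodic. But the Fourier coefficient of $\Xi$ at $k^{(n)}$ has modulus $\eps|k_2^{(n)}|/2\to\infty$, a contradiction. Thus smooth relaxation takes place without the time integrability of $\nabla u$ discussed in~\cite[Remark 4.3]{BFV}.
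\end{remark}

\section{Open problems}\label{sec:open}

\subsection{Large data}
Theorem~\ref{thm:main} falls short of the natural conjecture for null-free fields.
\begin{itemize}
\item[{\bf Q1.}] Does every smooth divergence free field on $\TT^2$ without zeros generate a global solution of \eqref{eq:MRE} which converges to a shear?
\end{itemize}
We have neither a proof nor a counterexample. The energy \eqref{eq:energy} is supercritical. The scalar equation \eqref{eq:scalar} is useful only when $\Lambda$ is small, since at the scale of the torus and below the pressure is of leading order.

\subsection{Other models}
Our argument relies on the parabolic smoothing along field lines given by Darcy's law. The Stokes law $-\Delta u=B\cdot\nabla B+\nabla p$ provides no such smoothing.
\begin{itemize}
\item[{\bf Q2.}] For the Stokes law, do all smooth and sufficiently small perturbations of a nonzero constant field on $\TT^2$ relax, whatever the direction of the mean field?
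\end{itemize}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold. The asymptotic Hopf invariant and its applications. {\em Selecta Math. Soviet.}, 5:327--345, 1986. Russian original, 1974.

\bibitem{BKS} H.~Bae, H.~Kwon, and J.~Shin. Global solutions to Stokes--Magneto equations with fractional dissipations. arXiv:2310.03255.

\bibitem{BFV} R.~Beekie, S.~Friedlander, and V.~Vicol. On Moffatt's magnetic relaxation equations. {\em Comm. Math. Phys.}, 390:1311--1339, 2022.

\bibitem{Brenier} Y.~Brenier. Topology-preserving diffusion of divergence-free vector fields and magnetic relaxation. {\em Comm. Math. Phys.}, 330:757--770, 2014.

\bibitem{CS} Y.~Cai and J.~Song. Global nonlinear stability of the 2D incompressible viscous non-resistive MHD near a nondegenerate magnetic field. arXiv:2612.43315.

\bibitem{CHN} K.~Chen, R.~Hu, and Q.-H. Nguyen. Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry. arXiv:2407.05313.

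\bibitem{Dong} H.~Dong. Gradient estimates for parabolic and elliptic systems from linear laminates. arXiv:1201.5146.

\bibitem{DK} H.~Dong and S.~Kim. Partial Schauder estimates for second-order elliptic and parabolic equations. arXiv:1005.1429.

\bibitem{Elgindi} T.~M. Elgindi. On the asymptotic stability of stationary solutions of the inviscid incompressible porous medium equation. {\em Arch. Ration. Mech. Anal.}, 225:573--599, 2017.

\bibitem{FGZ} H.~Fang, P.~Gui, and Y.~Zhou. Global stability and asymptotic behavior for incompressible ideal MHD equations with velocity damping term. arXiv:2512.23263.

\bibitem{HN} F.~Hamel and N.~Nadirashvili. A Liouville theorem for the Euler equations in the plane. {\em Arch. Ration. Mech. Anal.}, 233:599--642, 2019.

\bibitem{IKT} H.~Inci, T.~Kappeler, and P.~Topalov. On the regularity of the composition of diffeomorphisms. {\em Mem. Amer. Math. Soc.}, 226(1062), 2013.

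\bibitem{KL} H.~Koch and T.~Lamm. Geometric flows with rough initial data. {\em Asian J. Math.}, 16:209--235, 2012.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva. {\em Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{Moffatt} H.~K. Moffatt. Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 1. Fundamentals. {\em J. Fluid Mech.}, 159:359--378, 1985.

\bibitem{MN} S.~Mohammadkhani and H.~Q. Nguyen. On Moffatt's magnetic relaxation for 2D and 2.5D flows. arXiv:2511.15501.

\bibitem{Park} J.~Park. Stability analysis of the incompressible porous media equation and the Stokes transport system via energy structure. Preprint, 2024.

\bibitem{Tan} J.~Tan. Weak solutions of Moffatt's magnetic relaxation equations. arXiv:2311.18407.

\end{thebibliography}

\end{document}
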